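\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\past}{\lhd}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{definition}{Definition}

\title{A short proof of a sufficient condition for the filtration of a stationary process to be standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a stationary process whose conditional laws given the past have positive densities with respect to a $\sigma$-finite measure. Ceillier and Leuridan proved that its filtration has a generating parametrization when the average influences of the distant past are summable.

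We give a short proof of this theorem. Their priming lemma and successive approximations are replaced by two observations: solutions of one recursion started from different pasts agree forever with positive probability, and a stationary pair of sequences has no last disagreement.
\end{abstract}

\section{Introduction}

\subsection{Setting}

This paper is about representing a stationary process $X=(X_n)_{n\in\Z}$ as a non-anticipating function of independent random variables. The state space is a $\sigma$-finite measure space $(E,\mathcal E,\pi)$. For any process $\xi$, we write $\xi_{i:j}=(\xi_i,\dots,\xi_j)$, $\xi_n^\past=(\xi_k)_{k\le n}$ and $\F^\xi_n=\sigma(\xi_n^\past)$, all $\sigma$-fields being completed. The past $X_n^\past$ is viewed as an element of the space $E^\past$ of left-infinite sequences, and its law, which does not depend on $n$, is called $\mu$. Appending a finite word $y$ to $x\in E^\past$ gives $xy\in E^\past$.

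We use the terminology of~\cite{CL}. A \emph{parametrization} of $\F^X$ is a process $U$, defined on a possibly enlarged probability space, such that each $U_n$ is independent of $\F^{X,U}_{n-1}$ and each $X_n$ is measurable for $\F^X_{n-1}\vee\sigma(U_n)$. It is \emph{generating} if $\F^X_n\subset\F^U_n$ for all $n$. If this inclusion holds and the conditional law of $X_{n+1}$ given $\F^U_n$ always depends on $\F^X_n$ only, then $\F^X$ is \emph{immersed} in $\F^U$. Finally, $\F^X$ is \emph{standard} if it can be immersed in the filtration of an i.i.d.\ sequence with separable state space. This notion is due to Vershik; see~\cite{ES} for an account.

\subsection{The influence of the distant past}

By a density we mean a probability density with respect to $\pi$. The total variation distance $\|p-q\|=\frac12\int|p-q|\dd\pi$ between two densities satisfies
\[
\int p\wedge q\dd\pi=1-\|p-q\|,\qquad \int p\vee q\dd\pi=1+\|p-q\|.
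\]

\begin{assumption}
A version of the law of $X_0$ given $X^\past_{-1}=x$ has been fixed, which has a density $f(\cdot|x)$ for every $x\in E^\past$. The law of $X_0$ given $X_{-n:-1}=y$ then has a density too, written $f(\cdot|y)$. As usual, conditional densities are jointly measurable in their two arguments.
\end{assumption}

\begin{definition}
Let $Y$ be an independent copy of $X$. For $n\ge0$, the average and pointwise influences at distance $n$ are
\begin{align*}
\eta_n&=\E\big[\|f(\cdot|Y_{1:n})-f(\cdot|X_0^\past Y_{1:n})\|\big],\\
\delta_n&=\sup\big\{\|f(\cdot|xy)-f(\cdot|x'y)\|\ ;\ x,x'\in E^\past,\ y\in E^n\big\}.
\end{align*}
The \emph{priming condition} holds if, for $\pi$-almost every $a$, one has $f(a|X_{-1}^\past)>0$ almost surely. Equivalently, $f(a|x)>0$ for $\mu\otimes\pi$-almost every $(x,a)$.
\end{definition}

These notions are unchanged when $\pi$ is replaced by an equivalent measure. We therefore take $\pi$ to be a probability.

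\subsection{Statement of the results}

Bressaud, Maass, Martinez and San Martin~\cite{BMMS} obtained standardness for two-valued processes under a uniform bound on the influence of the past. Under another uniform bound, the perfect simulation scheme of Comets, Fern\'andez and Ferrari~\cite{CFF} yields a generating parametrization. Average influences and the priming condition were introduced by Ceillier~\cite{C}, for finite $E$. Our purpose is to reprove the extension to general state spaces, which is the main result of Ceillier and Leuridan.

\begin{theorem}[{\cite[Theorem 3]{CL}}]\label{main}
Suppose that the priming condition holds and that $\sum_n\eta_n<\infty$. Then $\F^X$ has an i.i.d.\ generating parametrization $U$, and $\F^X$ is immersed in $\F^U$. In particular, $\F^X$ is standard when $\mathcal E$ is countably generated modulo $\pi$-null sets.
\end{theorem}

The proviso in the last sentence is tacit in~\cite{CL}. It is necessary, because standardness forces $\sigma(X_0)$ to be countably generated modulo null sets, and the law of $X_0$ is here equivalent to $\pi$. The rest of the theorem is proved for an arbitrary $\sigma$-field $\mathcal E$.

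A few more lines give the pointwise criterion of~\cite[Theorem 1]{CL}, which is stated there for finite $E$. It does not need the priming condition.

\begin{theorem}\label{pointwise}
The conclusions of theorem~\ref{main} also hold in each of the following cases:
\begin{enumerate}
\item[(1)] $E$ is arbitrary and $\sum_k\prod_{n=0}^k(1-\delta_n)/(1+\delta_n)=\infty$;
\item[(2)] $E$ has two points and $\sum_k\prod_{n=0}^k(1-\delta_n)=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Couplings and method of proof}

As in~\cite{CL}, the parametrization comes from a Poisson process which couples all densities at once. We use the variant known as the Poisson functional representation, due to Li and El Gamal~\cite{LE}. For countable $E$ it reduces to the exponential coupling of~\cite{C,CL}. Its agreement bound is known (see Angel and Spinka~\cite{AS}), and the way we build the Poisson process around a given random variable is adapted from~\cite[Section 2.2]{CL}. We include the proofs.

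The difficulty is to show that the parametrization is generating. In~\cite{CL}, a priming lemma, proved by induction with two truncations at each step, produces a rare event on which a block of $X$ can be guessed with small error. The guess is then propagated, the attempt is repeated on infinitely many blocks of growing lengths, and the Borel--Cantelli lemmas are applied along a suitable subsequence.

We never approximate $X$. Instead, we compare it with a second solution driven by the same parametrization. This device goes back to Yamada and Watanabe~\cite{YW}. The closest precedent is a theorem of Brossard and Leuridan~\cite[Th\'eor\`eme 9]{BL}: a stationary irreducible Markov chain on a countable set is determined by its innovations if and only if any two states merge with positive probability. A similar principle underlies the asymptotic coupling method~\cite{HMS}. Our proposition~\ref{criterion} adapts the sufficiency half of that theorem to infinite memory. Its gain is that the probability of agreeing forever only has to be \emph{positive}. Our contribution is to obtain this positivity from one infinite product, in the spirit of Kakutani~\cite{K}, with no priming step.

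Section~\ref{S-param} builds the parametrization, section~\ref{S-agree} proves the positivity just mentioned, and section~\ref{S-end} deduces theorem~\ref{main}. Theorem~\ref{pointwise} is proved in section~\ref{S-pointwise}.

\section{Construction of a parametrization}\label{S-param}

\subsection{A global coupling}

Let $\lambda$ be the Lebesgue measure on $\R^+$. Let $U=(A_i,T_i)_{i\ge1}$ list the points of a Poisson process on $E\times\R^+$ with intensity $\pi\otimes\lambda$, by increasing time $T_i$. Thus the \emph{marks} $A_i$ are i.i.d.\ with law $\pi$, and are independent of the arrival times $T_i$ of a unit rate Poisson process. Call $Q$ the law of $U$.

Given a function $h\ge0$ with $c=\int h\dd\pi\in(0,\infty)$, the \emph{$h$-score} of the $i$-th point is $T_i/h(A_i)$, with $t/0=\infty$. The region $\{(a,t):a\in B,\ t\le sh(a)\}$ has measure $s\int_Bh\dd\pi$. Hence the pairs (mark, score) with finite score form a Poisson process with intensity $h\pi\otimes\lambda$. The following description results from the standard mapping, restriction and marking theorems~\cite[Chapter 5]{LP}.
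\begin{quote}
$(\star)$ List the points with finite $h$-score by increasing score. Their scores are the arrival times of a Poisson process of rate $c$, and their marks are i.i.d.\ with density $h/c$. The sequence of scores, the sequence of marks and the family of points with infinite score are independent.
\end{quote}
For a density $p$, let $\kappa(U,p)$ be the index of the point with the least $p$-score (or $1$ if there is no unique such point), and set $g(U,p)=A_{\kappa(U,p)}$. By $(\star)$, $g(U,p)$ has density $p$.

\begin{lemma}\label{coupling}
For all densities $q,q'$ and all $B\in\mathcal E$,
\[
\P\big[\kappa(U,q)=\kappa(U,q')\ ;\ g(U,q)\in B\big]\ge\int_B\frac{q\wedge q'}{1+\|q-q'\|}\dd\pi.
\]
\end{lemma}

\begin{proof}
Set $h=q\vee q'$ and $m=q\wedge q'$. Let $\xi_1<\xi_2$ be the two least $h$-scores, and $j$ the index achieving $\xi_1$. By $(\star)$, the ratio $\xi_1/\xi_2$ is uniform on $[0,1]$ and independent of $A_j$, which has density $h/(1+\|q-q'\|)$. The right-hand side is therefore the probability that $A_j\in B$ and $\xi_1/\xi_2<m(A_j)/h(A_j)$. On this event,
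\[
T_j/m(A_j)<\xi_2\le T_i/h(A_i)\quad\text{for all }i\ne j,
\]
so $j$ has both the least $q$-score and the least $q'$-score.
\end{proof}

\subsection{Parametrizing the process}

Let $Z$ have density $p$, and let $W$ be independent of $Z$ with law $Q$. Take the point of $W$ with the least $p$-score, say $\xi$, replace it by $(Z,\xi p(Z))$, and list the points again by increasing time. Call the result $\rho(W,p,Z)$. In the description $(\star)$ with $h=p$, we have only replaced the first mark by an independent variable with the same law. Hence
\begin{equation}\label{inverse}
\rho(W,p,Z)\text{ has law }Q,\qquad g(\rho(W,p,Z),p)=Z\ \text{ a.s.}
\end{equation}
On the null event where the recipe fails, set $\rho(W,p,Z)=W$. The maps $\kappa$, $g$ and $\rho$ are defined through countably many comparisons, so they are jointly measurable when $p=f(\cdot|x)$ varies with $x$.

Now let $(W_n)_{n\in\Z}$ be i.i.d.\ with law $Q$ and independent of $X$. Set
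\[
f_{n-1}=f(\cdot|X^\past_{n-1}),\qquad U_n=\rho(W_n,f_{n-1},X_n),\qquad K_n=\kappa(U_n,f_{n-1}).
\]
From now on $U=(U_n)_{n\in\Z}$, and $A_{n,i}$ is the $i$-th mark of $U_n$.

\begin{proposition}\label{param}
The process $(X,U,K)$ is stationary, $U$ is an i.i.d.\ parametrization of $\F^X$ with marginal law $Q$, and $X_n=g(U_n,f_{n-1})=A_{n,K_n}$ almost surely.
\end{proposition}

\begin{proof}
Stationarity is inherited from $(X,W)$. Given $\F^{X,W}_{n-1}$, the variables $X_n$ and $W_n$ are independent, with laws $f_{n-1}\pi$ and $Q$. By~\eqref{inverse}, $X_n=g(U_n,f_{n-1})$ and the conditional law of $U_n$ is $Q$. So $U_n$ is independent of $\F^{X,W}_{n-1}$, which contains $\F^{X,U}_{n-1}$.
\end{proof}

\section{Agreement lemma}\label{S-agree}

The recursion of proposition~\ref{param} can be started from any past $x\in E^\past$. For $n\ge1$, define
\[
K^x_n=\kappa\big(U_n,f(\cdot|xX^x_{1:n-1})\big),\qquad X^x_n=A_{n,K^x_n}.
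\]
For $x,x'\in E^\past$, let
\[
s_n(x,x')=\P\big[K^x_{1:n}=K^{x'}_{1:n}\big].
\]
Equal indices give equal values. We compare indices because they live in a countable set, whatever $E$ is.

\begin{lemma}[Agreement lemma]\label{agreement}
Under the hypotheses of theorem~\ref{main}, there is a measurable set $G\subset E^\past$ with $\mu(G)=1$ such that $\inf_n s_n(x,x')>0$ for all $x,x'\in G$.
\end{lemma}

\begin{proof}
For densities $p$ and $q$, define $r_{p,q}:E\to[0,1]$ by
\[
r_{p,q}=\frac{p\wedge q}{(1+\|p-q\|)\,p}\ \text{ on }\{p>0\},\qquad r_{p,q}=0\ \text{ elsewhere.}
\]
It satisfies
\begin{gather}
\int(1-r_{p,q})\,p\dd\pi=1-\frac{1-\|p-q\|}{1+\|p-q\|}\le2\|p-q\|,\label{mean}\\
\frac{q\wedge q'}{1+\|q-q'\|}\ge p\,r_{p,q}\,r_{p,q'}.\label{split}
\end{gather}
Inequality~\eqref{split} holds because $(p\wedge q)(p\wedge q')\le p\,(q\wedge q')$ and $1+\|q-q'\|\le(1+\|p-q\|)(1+\|p-q'\|)$. With $Y$ an independent copy of $X$, set
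\[
R_n(x)=r_{f(\cdot|Y_{1:n-1}),\,f(\cdot|xY_{1:n-1})}(Y_n),\qquad R(x)=\prod_{n\ge1}R_n(x).
\]

\emph{A lower bound.} Suppose that the solutions started from $x$ and $x'$ have chosen the same indices up to time $n-1$, and call $y$ their common word of values. At time $n$ they use the densities $q=f(\cdot|xy)$ and $q'=f(\cdot|x'y)$, and $U_n$ is independent of what came before. Apply lemma~\ref{coupling}, then~\eqref{split} with $p=f(\cdot|y)$. The conditional probability that they choose the same index again, with mark in $\mathrm da$, is at least $r_{p,q}(a)\,r_{p,q'}(a)\,p(a)\,\pi(\mathrm da)$. Since $p$ is the density of $Y_n$ given $Y_{1:n-1}=y$, induction on $n$ gives, for every measurable $\phi\ge0$ on $E^n$,
\[
\E\Big[\phi(X^x_{1:n})\,\one_{\{K^x_{1:n}=K^{x'}_{1:n}\}}\Big]\ge\E\Big[\phi(Y_{1:n})\prod_{j=1}^nR_j(x)R_j(x')\Big].
\]
Taking $\phi=1$, we get
\begin{equation}\label{product}
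s_n(x,x')\ge\E\big[R(x)R(x')\big]\quad\text{for all }n,\ x,\ x'.
\end{equation}

\emph{The factors are positive.} With respect to $\mu\otimes\pi^{\otimes n}$, the pair $(X_0^\past,X_{1:n})$ has density $\prod_{j=1}^nf(y_j|xy_{1:j-1})$. We claim that this density is positive almost everywhere. This is trivial for $n=0$. If it is true for $n$, then the image of $\mu\otimes\pi^{\otimes n}$ under $(x,y)\mapsto xy$ is equivalent to the law of $X_n^\past$, which is $\mu$. The priming condition then gives $f(a|xy)>0$ for almost every $(x,y,a)$, which proves the claim for $n+1$.

The law of $(X_0^\past,Y_{1:n})$ is absolutely continuous with respect to $\mu\otimes\pi^{\otimes n}$, so $f(Y_n|X_0^\past Y_{1:n-1})>0$ almost surely. As $f(Y_n|Y_{1:n-1})>0$ almost surely too, we obtain $R_n(X_0^\past)>0$ almost surely.

\emph{The product is positive.} Conditioning on $(X_0^\past,Y_{1:n-1})$ and using~\eqref{mean} gives $\E[1-R_n(X_0^\past)]\le2\eta_{n-1}$. Hence $\sum_n(1-R_n(X_0^\past))$ is almost surely finite, and $R(X_0^\past)>0$ almost surely. By Fubini's theorem, the set
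\[
G=\{x\in E^\past: R(x)>0\text{ a.s.}\}
\]
has $\mu$-measure $1$. For $x,x'\in G$, the right-hand side of~\eqref{product} is positive.
\end{proof}

\section{End of the proof of theorem~\ref{main}}\label{S-end}

By lemma~\ref{agreement}, it is enough to prove the following proposition.

\begin{proposition}\label{criterion}
Suppose that $\sum_ns_n(x,x')=\infty$ for all $x,x'$ in a set $G$ with $\mu(G)=1$. Then the conclusions of theorem~\ref{main} hold for $U$.
\end{proposition}

\begin{proof}
\emph{A second solution.} The integer sequence $K$ takes values in a Polish space, so it has a regular conditional law given $U$. Enlarge the probability space so that, given $U$, the sequence $K'$ is an independent copy of $K$. Thus, for bounded measurable $\phi,\psi,\chi$,
\begin{equation}\label{copy}
\E\big[\phi(K)\psi(K')\chi(U)\big]=\E\Big[\E[\phi(K)|U]\ \E[\psi(K)|U]\ \chi(U)\Big].
\end{equation}
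Since $(U,K)$ is stationary, this formula shows that $(U,K,K')$ is stationary.

By proposition~\ref{param}, $U_{1:\infty}=(U_n)_{n\ge1}$ is independent of $\F_0^{U,K}$. Therefore
\begin{equation}\label{causal}
\E[\phi(K_0^\past)|U]=\E[\phi(K_0^\past)|\F^U_0].
\end{equation}
In~\eqref{copy}, take $\phi$ and $\psi$ depending only on the coordinates up to time $0$, and $\chi(U)=\chi_1(U_0^\past)\chi_2(U_{1:\infty})$. By~\eqref{causal}, the factor $\E[\chi_2(U_{1:\infty})]$ comes out. So $U_{1:\infty}$ is independent of $\F_0^{U,K,K'}$.

Set $X'_n=A_{n,K'_n}$. Then $(X',U,K')$ has the same law as $(X,U,K)$, so both triples obey the same recursion. In other words, the sequences $(K_n)_{n\ge1}$ and $(K'_n)_{n\ge1}$ are almost surely $K^x$ and $K^{x'}$, taken at $x=X_0^\past$ and $x'=(X')_0^\past$. These two pasts are $\F_0^{U,K,K'}$-measurable and have law $\mu$.

\emph{The two solutions coincide.} For $n\ge1$, let
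\[
D_n=\{K_{-n}\ne K'_{-n}\ ;\ K_{-n+1:0}=K'_{-n+1:0}\}.
\]
These events are pairwise disjoint. By stationarity, then by conditioning on $\F_0^{U,K,K'}$,
\begin{align*}
1\ge\sum_{n\ge1}\P[D_n]&=\sum_{n\ge1}\P\big[K_0\ne K'_0\ ;\ K_{1:n}=K'_{1:n}\big]\\
&=\E\Big[\one_{\{K_0\ne K'_0\}}\sum_{n\ge1}s_n\big(X_0^\past,(X')_0^\past\big)\Big].
\end{align*}
Both pasts lie in $G$ almost surely, so the last series is almost surely infinite. Hence $K_0=K'_0$ almost surely.

\emph{Conclusion.} For $i\ge1$, the variable $P_i=\P[K_0=i|U]$ is $\F^U_0$-measurable by~\eqref{causal}. By~\eqref{copy},
\[
\E\big[(\one_{\{K_0=i\}}-P_i)^2\big]=\E[P_i(1-P_i)]=\P[K_0=i\ ;\ K'_0\ne i]=0.
\]
Thus $K_0$ and $X_0=A_{0,K_0}$ are $\F_0^U$-measurable. By stationarity, $U$ is generating.

It follows that $\F^U_n=\F^{X,U}_n$. The law of $X_{n+1}=g(U_{n+1},f_n)$ given $\F^U_n$ is then $f_n\pi$, which depends on $\F^X_n$ only. So $\F^X$ is immersed in $\F^U$. Finally, if $\mathcal E$ is countably generated modulo $\pi$-null sets, then $\sigma(U_n)$ is generated, up to null sets, by a fixed real function of $U_n$. In that case $\F^U$ is the filtration of a real i.i.d.\ sequence, and $\F^X$ is standard.
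\end{proof}

\section{Proof of theorem~\ref{pointwise}}\label{S-pointwise}

When two solutions have chosen the same first $n$ indices, the densities they use next are at distance at most $\delta_n$. Lemma~\ref{coupling} with $B=E$ therefore gives
\[
s_{k+1}(x,x')\ge\prod_{n=0}^k\frac{1-\delta_n}{1+\delta_n}\quad\text{for all }x,x'\in E^\past.
\]
Case (1) follows from proposition~\ref{criterion} with $G=E^\past$.

In case (2), take $E=\{0,1\}$ and $\pi$ uniform. In a sequence with law $Q$, let $\tau_0$ and $\tau_1$ be the times of the first points with marks $0$ and $1$. They are i.i.d.\ exponential, so $V=\tau_1/(\tau_0+\tau_1)$ is uniform on $[0,1]$. A density $q$ selects the first point with mark $1$ if $V<q(1)/2$, and the first point with mark $0$ if $V>q(1)/2$. Hence $q$ and $q'$ select different indices with probability $|q(1)-q'(1)|/2=\|q-q'\|$. This gives $s_{k+1}\ge\prod_{n=0}^k(1-\delta_n)$, and proposition~\ref{criterion} applies again. \qed

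\end{document}
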